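\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\PD}{\mathscr{PD}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sD}{\mathscr D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\x}{\mathsf x}
\newcommand{\dv}{\mathsf v}
\newcommand{\dw}{\mathsf w}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[Double centralizers in quantized Weyl superalgebras]{Double Centralizer Theorems in Quantized Weyl Superalgebras of Hecke Symmetries and in Their Rings of Fractions}
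\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To two rigid braided superspaces we attach a quantized Weyl superalgebra $\PD$ with two families of polarization operators. We prove that these families supercommute exactly when the braidings are, up to rescaling, Hecke symmetries with a common parameter $q$. If $q$ is not a root of unity, they then generate mutual supercentralizers, over any field. We find all relations among the polarization operators, which gives a second fundamental theorem. When $\PD$ is Noetherian, we prove that the double centralizer property persists in its Goldie ring of fractions. For the quantum general linear supergroups these results strengthen theorems of Wang and of Letzter, Sahi and Salmasian. In that case we also determine all fields and all values of $q$ for which the double centralizer property holds.
\end{abstract}

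\maketitle

\section{Introduction}

In Howe's formulation \cite{Ho89}, the first fundamental theorem (FFT) of invariant theory for general linear groups is a statement about differential operators on matrices: the left and the right polarization operators generate mutual centralizers in the Weyl algebra. Letzter, Sahi and Salmasian \cite{LSS24} quantized this statement. Wang \cite{Wa26} extended their theorem to the pair $\mathbf U_q(\mathfrak{gl}_{k|l})$, $\mathbf U_q(\mathfrak{gl}_{r|s})$ acting on a quantized Weyl superalgebra $\PD^{k|l}_{r|s}$. Both papers work over $\mathbb C(q)$ with the standard $R$-matrices, and both give generators of the invariants but no presentation.

More is known for graded algebras. Zhang \cite{Zh20}, extending \cite{LZZ11}, proved an FFT and a second fundamental theorem (SFT) for braided tensor products of quantum matrix superalgebras. Ph\`ung H\^o Hai \cite{Ha02} proved both theorems for the quantum hom-spaces of Hecke operators. This suggests four questions about the double centralizer theorem. For which braidings does it hold? What are the relations in the centralizers? Does it survive when denominators are allowed? For which fields and which $q$ is it true?

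We now state our results. Let $\K$ be any field and $V$ a nonzero finite dimensional superspace. A \emph{braiding} on $V$ is an even invertible solution $c\in\End(V^{\otimes2})$ of the braid relation. It is \emph{rigid}, or skew-invertible, if
\[
\End(V)\otimes\End(V)\longrightarrow\End(V^{\otimes 2}),\qquad X\otimes Y\longmapsto (X\otimes1)\,c\,(Y\otimes1)
\]
is bijective. Throughout, $(V,c)$ and $(W,c')$ are rigid. The superspace $E=V\otimes W$ has the braiding $\sigma=c\otimes c'$. Braided differential calculus (Section \ref{ss:def}) attaches to it a coordinate superalgebra $\sP$ generated by $E$, and a Weyl superalgebra $\PD=\PD(V,W)$ generated by $E\oplus E^*$. For a basis $t_\alpha$ of $E$ with dual basis $\xi_\alpha$, the \emph{polarization operators} are
\[
L_X=\sum_\alpha\bigl((X\otimes1)t_\alpha\bigr)\xi_\alpha,\qquad
R_Y=\sum_\alpha\bigl((1\otimes Y)t_\alpha\bigr)\xi_\alpha
\qquad(X\in\End V,\ Y\in\End W).
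\]
Let $\cL$ and $\cR$ be the unital subsuperalgebras generated by the two families. We write $\mathcal Y^{\mathcal Z}$ for the supercentralizer of $\mathcal Z$ in $\mathcal Y$.

Call $(c,c')$ a \emph{Hecke pair} if both braidings are annihilated by $(T-q)(T+q^{-1})$ for some $q\in\K^\times$. Let $e$ be the least positive integer with $1+q^2+\dots+q^{2(e-1)}=0$, or $e=\infty$ if there is none. Thus $e=\infty$ means that $q$ is not a root of unity, or that $q^2=1$ in characteristic zero. The standard Hecke pair on $\K^{k|l}$ and $\K^{r|s}$ gives Wang's algebra $\PD^{k|l}_{r|s}$. Other examples come from the multiparameter, Cremmer--Gervais and Jordanian symmetries, and from Gurevich's symmetries \cite{Gu90}, which need not deform a flip.

\medskip
\noindent\textbf{Main Theorem 1.}
\begin{enumerate}
\item Let $\K$ be algebraically closed. Then $\cL$ and $\cR$ supercommute if and only if $(uc,u^{-1}c')$ is a Hecke pair for some $u\in\K^\times$.
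\item Let $\K$ be arbitrary. For every Hecke pair with $e=\infty$, the superalgebra $\PD$ acts faithfully on $\sP$, and
\[
\PD^{\cR}=\cL,\qquad \PD^{\cL}=\cR .
\]
\end{enumerate}

The rescaling in (1) changes none of $\PD$, $\cL$, $\cR$. Part (2) contains \cite[Main Theorem 1]{Wa26}; see Remark \ref{r:wang}.

Our second result gives generators and relations. For an \emph{admissible} subspace $M=V'\otimes V''$ of $V\otimes V^*=\End V$ (Section \ref{ss:adm}), let $\sA_M\subseteq\PD$ be generated by $V'\otimes W$ and $V''\otimes W^*$. These superalgebras include $\PD$ and the superalgebras $\sA_{p|t,p'|t',r|s}$ of \cite{Wa26}. In \eqref{e:capelli} we define explicit noncommutative polynomials $\mathsf C_d(Z)$ of degree at most $d$, linear in $Z\in M^{\otimes d}$ and independent of $W$.

\medskip
\noindent\textbf{Main Theorem 2.}
Let $(c,c')$ be a Hecke pair with $e=\infty$, and let $W$ have birank $(r,s)$ (Lemma \ref{l:birank}). Let $\rho$ be the rectangle with $r+1$ rows and $s+1$ columns, let $m=|\rho|$, and let $p$ be a primitive idempotent of type $\rho$ in the Hecke algebra. Then $\sA_M^{\cR}$ is generated by the $L_X$, $X\in M$, with the defining relations
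\[
\mathsf C_2(cZ-Zc)=0\quad(Z\in M^{\otimes2}),\qquad
\mathsf C_m(pZp)=0\quad(Z\in M^{\otimes m}).
\]

\medskip
Our third result concerns rational invariants.

\medskip
\noindent\textbf{Main Theorem 3.}
Let $(c,c')$ be a Hecke pair with $e=\infty$ such that $\PD$ is Noetherian; this holds for $\PD^{k|l}_{r|s}$. Let $Q$ be the simple Artinian ring of fractions of $\PD$. Then $\cL$ and $\cR$ have semisimple right rings of fractions $Q(\cL),Q(\cR)\subseteq Q$, and
\[
Q^{\cR}=Q^{Q(\cR)}=Q(\cL),\qquad Q^{\cL}=Q^{Q(\cL)}=Q(\cR).
\]

\medskip
Finally, the defining relations of $\PD^{k|l}_{r|s}$ in \cite{Wa26} have coefficients in $\mathbb Z[q^{\pm1}]$, so they make sense for every $\K$ and every $q\in\K^\times$.

\medskip
\noindent\textbf{Main Theorem 4.}
Let $k+l>0$ and $r+s>0$. Then $\cL$ and $\cR$ are mutual supercentralizers in $\PD^{k|l}_{r|s}$ if and only if either $e=\infty$, or $kr+ls=0$ and $e>\max\{k+l,r+s\}$.

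\medskip
We do not decide which nonstandard Hecke pairs with $e<\infty$ have the double centralizer property.

The proof in \cite{Wa26} specializes to $q=1$, which is impossible for a general Hecke pair. We work instead with normally ordered products and the Hecke algebra. This also proves the PBW theorem of \cite{Wa26} without computer calculation. The main difficulty in Main Theorem 3 is to find invariant denominators, since a supergroup has no Reynolds operator in general. We produce them by counting dimensions on $\sP$, in the spirit of the classical derivation of the Ore condition from slow growth.

Several ingredients are known. The braided calculus is that of \cite{Ma93,BB09}, and the multiplicity-free decomposition of $\sP$ appears in \cite{Ha02}. For $M=\End V$ our quadratic relations are a form of the modified reflection equation, whose realization by creation and annihilation operators is due to Gurevich and Saponov \cite{GS23}. The recursion \eqref{e:rec} is a version, for two Hecke symmetries, of the Wick formula and matrix Capelli identity of \cite{GSZ24,Za24}. For the standard super case, such identities and a PBW theorem for the modified reflection equation algebra are proved in \cite{LLZ26}.

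\section{Preliminaries}

Tensor products of operators, and the identification $E^{\otimes d}=V^{\otimes d}\otimes W^{\otimes d}$, follow the Koszul sign rule. An operator on $V^{\otimes d}$ is also regarded as an operator on the first $d$ factors of any higher tensor power, and likewise for $W$ and $E$. Parity is denoted by $[\,\cdot\,]$. In characteristic $2$, supercentralizers are ordinary centralizers.

\subsection{Hecke algebras}
The Hecke algebra $H_d$ has generators $T_1,\dots,T_{d-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. It has the basis $T_\tau$, $\tau\in S_d$, and the anti-involution $T_\tau^*=T_{\tau^{-1}}$.

Assume $e=\infty$. We use the following standard facts \cite{GP00}. The algebra $H_d$ is split semisimple. Its simple modules $S^\lambda$, $\lambda\vdash d$, are self-dual with respect to $*$ and obey the branching and Littlewood--Richardson rules, and $T_i$ acts by $q$ on $S^{(d)}$. There are nonzero scalars $\omega_\lambda$, the Schur elements, such that
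\begin{equation}\label{e:schur}
\sum_{\tau\in S_d}T_\tau^*ZT_\tau=\delta_{\lambda\mu}\,\omega_\lambda\tr(Z)\,\mathrm{id}
\qquad\text{for }Z\in\Hom_\K(S^\mu,S^\lambda).
\end{equation}
For a Hecke pair, $H_d$ acts on $V^{\otimes d}$ through $c$ and on $W^{\otimes d}$ through $c'$. Write
\[
V^{\otimes d}=\bigoplus_{\lambda\vdash d}V_\lambda\otimes S^\lambda,\qquad
W^{\otimes d}=\bigoplus_{\lambda\vdash d}W_\lambda\otimes S^\lambda,\qquad
\Lambda=\{\lambda\mid V_\lambda\ne0,\ W_\lambda\neq0\}.
\]
For $Z\in\End(V^{\otimes d})$, let $\tr_\lambda Z\in\End V_\lambda$ be the partial trace over $S^\lambda$ of the $(\lambda,\lambda)$-block of $Z$.

A \emph{$(k|l)$-tableau} is a filling of a Young diagram by letters $1<\dots<k<1'<\dots<l'$, weakly increasing along rows and columns, with no unprimed letter repeated in a column and no primed letter repeated in a row. The generating function of those of shape $\lambda$ is the hook Schur function $hs_\lambda(x_1,\dots,x_k|y_1,\dots,y_l)$. It is nonzero if and only if $\lambda_{k+1}\le l$ \cite{BR87}.

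\begin{lemma}[\cite{Ha99,Da00}]\label{l:birank}
There are integers $k,l\geq0$ and positive real numbers $x_i,y_j$ such that $\dim V_\lambda=hs_\lambda(x_1,\dots,x_k|y_1,\dots,y_l)$ for all $\lambda$. Moreover $\prod x_i\ge1$ and $\prod y_j\ge1$. The pair $(k,l)$ is called the \emph{birank} of $V$.
\end{lemma}

\begin{proof}
We recall the argument, which works in any characteristic. By the Littlewood--Richardson rule, $s_\lambda\mapsto\dim V_\lambda$ is a ring homomorphism that is nonnegative on Schur functions. Edrei's theorem gives
\[
\sum_d\dim V_{(d)}\,u^d=\exp(\gamma u)\prod_j(1+y_ju)\Big/\prod_i(1-x_iu),\qquad\gamma\geq0,\quad x_i,y_j>0 .
\]
If $\gamma>0$ or a product were infinite, all $V_\lambda$ would be nonzero. This is impossible, since $d!>(\dim V)^{2d}$ for large $d$. By Fatou's lemma on rational power series, both products lie in $\mathbb Z[u]$, which gives the last assertion.
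\end{proof}

\subsection{Admissible subspaces}\label{ss:adm}
Let $V'\subseteq V$ and $V''\subseteq V^*$ be nonzero subsuperspaces. Put $M=V'\otimes V''\subseteq\End V$ and $M_d=M^{\otimes d}\subseteq\End(V^{\otimes d})$. We call $M$ \emph{admissible} if
\[
cM_2\subseteq M_2,\qquad M_2c\subseteq M_2,\qquad McM\subseteq M_2 .
\]
By rigidity the last inclusion is then an equality. Clearly $\End V$ is admissible. For $X\in\End V$ put
\[
X^{[j]}=T_{j-1}\cdots T_1\,X\,T_1\cdots T_{j-1}.
\]
If $X\in M$ and $j\le d$, then $X^{[j]}M_d\subseteq M_d$, because $MM\subseteq M$.

\begin{lemma}\label{l:braid}
Let $M$ be admissible and $X,Y\in\End V$.
\begin{enumerate}
\item The map $M\otimes M_d\to M_{d+1}$, $X\otimes Z\mapsto X^{[d+1]}Z$, is bijective.
\item $T_i$ commutes with $X^{[j]}$ for $j\neq i,i+1$.
\item With $\gamma=T_2\cdots T_i\,T_1\cdots T_{i-1}$, we have $X^{[i+1]}Y^{[i]}=\gamma^*X^{[2]}Y\gamma$ and $\gamma T_i=T_1\gamma$.
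\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_{(j)}$ denote $M$ acting on the $j$th factor. Since $M_{(j)}T_jM_{(j)}=M_{(j)}M_{(j+1)}$, we have
\[
M\,T_1\cdots T_d\,M_d=M_{(1)}T_1M_{(1)}T_2M_{(2)}\cdots T_dM_{(d)}=M_{d+1}.
\]
So the map in (1) is onto, and the dimensions agree. Part (2) is clear for $j<i$. For $j>i+1$ it follows from $T_1\cdots T_{j-1}T_i=T_{i+1}T_1\cdots T_{j-1}$ and its image under $*$. The same identities give $\gamma T_i=T_1\gamma$ and $T_i\cdots T_1\,T_i\cdots T_2=\gamma^*T_1$. Finally, $T_1\cdots T_i\cdots T_1=T_i\cdots T_1\cdots T_i$ gives
\[
X^{[i+1]}Y^{[i]}=T_i\cdots T_1\,T_i\cdots T_2\;XT_1Y\;\gamma=\gamma^*X^{[2]}Y\gamma.\qedhere
\]
\end{proof}

\section{The $q$-Weyl superalgebra $\PD(V,W)$}

\subsection{Definition and normal ordering}\label{ss:def}
Identify $(E^*)^{\otimes d}$ with $(E^{\otimes d})^*$ by the rule
\[
(\xi_d\cdots\xi_1)(x_1\otimes\dots\otimes x_d)=\xi_1(x_1)\cdots\xi_d(x_d).
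\]
Let $\sP$ be the quotient of $T(E)$ by the quadratic relations $\ker(1+\sigma)$. Let $\sD$ be the quotient of $T(E^*)$ by the quadratic relations $\{\phi\mid\phi\circ(1+\sigma)=0\}$. For a linear map $F=\sum f_\alpha\phi_\alpha(\cdot)$ from $E^{\otimes b}$ to $E^{\otimes a}$, let $\langle F\rangle$ denote the normally ordered product $\sum f_\alpha\phi_\alpha$. The superalgebra $\PD$ is generated by $\sP$ and $\sD$, subject to
\begin{equation}\label{e:cross}
\xi x=\xi(x)+\bigl\langle\, y\mapsto(\xi\otimes1)\sigma(x\otimes y)\,\bigr\rangle\qquad(\xi\in E^*,\ x\in E).
\end{equation}
Thus $L_X=\langle X\otimes1\rangle$ and $R_Y=\langle1\otimes Y\rangle$. The super flip identifies $\PD(V,W)$ with $\PD(W,V)$ and exchanges $\cL$ and $\cR$. So every statement below has a counterpart with $V$ and $W$ exchanged.

Put
\[
\Sigma_d=1+\sigma_1+\sigma_1\sigma_2+\dots+\sigma_1\cdots\sigma_{d-1},\qquad
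\Omega_d=\sum_{\tau\in S_d}\sigma_\tau=(1\otimes\Omega_{d-1})\Sigma_d .
\]
As is well known, $\bigoplus_d\ker\Omega_d$ is an ideal of $T(E)$. The quotient is the Nichols algebra $\sB$.

\begin{lemma}\label{l:fock}
\textup{(1)} For $F\in\End E$ and $G\in\Hom(E^{\otimes b},E^{\otimes d})$, $d\geq1$, we have
\begin{equation}\label{e:wick}
\langle F\rangle\langle G\rangle=\langle F\Sigma_dG\rangle+\langle F\sigma_1\cdots\sigma_d(G\otimes1)\rangle .
\end{equation}
\textup{(2)} The space $\sB$ is a $\PD$-module, where $E$ acts by left multiplication and $\xi\in E^*$ acts on $\sB_d$ by $(\xi\otimes1)\Sigma_d$. For $F\in\Hom(E^{\otimes b},E^{\otimes a})$, the element $\langle F\rangle$ kills $\sB_d$ for $d<b$ and acts on $\sB_b$ by $F\Omega_b$.
\end{lemma}

\begin{proof}
We have $\Sigma_{d+1}=1+\sigma_1(1\otimes\Sigma_d)$. Hence \eqref{e:cross} and induction on $d$ give, for $f\in E^{\otimes d}$,
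\[
\xi f=(\xi\otimes1)\Sigma_df+\bigl\langle\, y\mapsto(\xi\otimes1)\sigma_1\cdots\sigma_d(f\otimes y)\,\bigr\rangle .
\]
This proves (1). The same recursion for $\Sigma_d$ shows that the operators in (2) satisfy \eqref{e:cross} on $T(E)$. By the factorization of $\Omega_d$, the operator $\xi$ descends to $\sB$. If $\sB_d$ is identified with $\im\Omega_d$, it becomes contraction with the first factor. This gives the formula for $\langle F\rangle$. It also gives the relations of $\sD$, since $\im\Omega_d\subseteq\im(1+\sigma_1)$. The relations of $\sP$ hold because $\Omega_2=1+\sigma$.
\end{proof}

\subsection{The PBW theorem}
For a Hecke pair, $c\otimes1-1\otimes c'$ is annihilated on both sides by $1+\sigma$. Hence, for $h$ in the appropriate Hecke algebra,
\begin{equation}\label{e:bal}
\langle(h\otimes1)F\rangle=\langle(1\otimes h^*)F\rangle,\qquad
\langle F(h\otimes1)\rangle=\langle F(1\otimes h^*)\rangle .
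\end{equation}
If $e\ne2$, then $c$ and $c'$ are diagonalizable, and comparing eigenvalues gives $\ker(1+\sigma)=\im(c\otimes1-1\otimes c')$. So $\sP_d=V^{\otimes d}\otimes_{H_d}W^{\otimes d}$, where $V^{\otimes d}$ is a right module through $*$.

\begin{proposition}\label{p:pbw}
Let $(c,c')$ be a Hecke pair with $e=\infty$. Then
\[
\sP=\sB=\bigoplus_{\lambda\in\Lambda}V_\lambda\otimes W_\lambda,\qquad \PD=\bigoplus_{a,b\geq0}\sP_a\sD_b .
\]
Restriction to $\sP_b$ identifies $\sP_a\sD_b\cong\sP_a\otimes\sD_b$ with $\Hom(\sP_b,\sP_a)$. The $\PD$-module $\sP$ is faithful and simple.
\end{proposition}

\begin{proof}
Identify $S^\lambda\otimes S^\mu$ with $\Hom(S^\mu,S^\lambda)$, so that $h\otimes h'$ acts by $Z\mapsto hZh'^*$. The relations of $\sP_d$ become the commutators $hZ-Zh$. These span the whole space if $\lambda\ne\mu$, and the traceless maps if $\lambda=\mu$. By \eqref{e:schur} this is also the kernel of $\Omega_d=\sum T_\tau\otimes T_\tau$, which proves the first formula. The same argument for the transposed operators shows that the pairing $(\phi,f)\mapsto\phi(\Omega_df)$ of $\sD_d$ with $\sP_d$ is perfect.

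By \eqref{e:cross}, the map $\sP\otimes\sD\to\PD$ is onto. Take a nonzero element of $\sP\otimes\sD$, and let $b$ be the least $\sD$-degree occurring in it. By Lemma \ref{l:fock}(2) and the perfect pairing, it acts nontrivially on $\sP_b$. This proves the remaining assertions except simplicity. If $f\in\sP$ has top degree $d$, some element of $\sD_d$ sends $f$ to $1$, so $\sP$ is simple.
\end{proof}

We say that the elements of $\sP\sD_{\le N}$ have \emph{order at most $N$}. This defines an algebra filtration, and the proof above shows:
\begin{equation}\label{e:order}
\text{an element of order at most $N$ that kills $\sP_{\le N}$ is zero.}
\end{equation}

\subsection{The superalgebra $\PD^{k|l}_{r|s}$}\label{ss:std}
Let $V=\K^{k|l}$ have the basis $v_1,\dots,v_{k+l}$, even vectors first. Put $q_i=q^{(-1)^{[i]}}$ and $z=q-q^{-1}$. The standard Hecke symmetry is
\[
c(v_i\otimes v_j)=(-1)^{[i][j]}q_i^{\delta_{ij}}\,v_j\otimes v_i+z\,\delta_{i<j}\,v_i\otimes v_j .
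\]
In terms of matrix units, $c=\sum e_{ji}\otimes B_{ij}$, where $B_{ij}=\pm e_{ij}$ for $i\ne j$ and $B_{ii}=\pm q_ie_{ii}+z\sum_{j>i}e_{jj}$. The $B_{ij}$ form a basis of $\End V$, so $c$ is rigid. If $e=\infty$, then $\sum\dim V_{(d)}u^d=(1+u)^l/(1-u)^k$, so the birank is $(k,l)$. Define $c'$ in the same way on $W=\K^{r|s}$, with basis $w_a$.

Put $t_{ia}=(-1)^{[i][a]}v_i\otimes w_a$, and let $\partial_{ia}$ be $(-1)^{[i]+[a]+[i][a]}$ times the dual basis vector. With $\eta(i,j,a)=(-1)^{[i][j]+[i][a]+[j][a]}$, we have
\begin{align*}
\sigma(t_{ia}\otimes t_{jb})={}&(-1)^{([i]+[a])([j]+[b])}q_i^{\delta_{ij}}q_a^{\delta_{ab}}\,t_{jb}\otimes t_{ia}
+z^2\delta_{i<j}\delta_{a<b}\,t_{ia}\otimes t_{jb}\\
&+z\,\delta_{i<j}\,\eta(i,a,b)\,q_a^{\delta_{ab}}\,t_{ib}\otimes t_{ja}
+z\,\delta_{a<b}\,\eta(i,j,b)\,q_i^{\delta_{ij}}\,t_{ja}\otimes t_{ib}.
\end{align*}
Substituting this in \eqref{e:cross}, and using $[i][j]=[i]$ for $i<j$, gives the four mixed relations of \cite[Proposition 3.9]{Wa26}. The images of $c\otimes1-1\otimes c'$ and of its transpose are spanned by the relations of \cite[Lemmas 3.2 and 3.1]{Wa26}, except that the squares of odd generators carry a factor $q+q^{-1}$. Hence $\PD(V,W)=\PD^{k|l}_{r|s}$ if $e\neq2$. In the notation of \cite{Wa26}, $L_{e_{ij}}=(-1)^{[j]}L_{i,j}$ and $R_{e_{ab}}=(-1)^{[b]}R_{a,b}$.

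Filter this algebra by giving $t_{ia}$ and $\partial_{ia}$ the degree $(k+l+1-i)(r+s+1-a)$. In each relation, the constant term and the terms containing $z$ have lower degree than the others. So the associated graded algebra is a quotient of a quantum affine space, and $\PD^{k|l}_{r|s}$ is Noetherian.

The formula for $B_{ij}$ shows that the span of the $e_{ij}$, $i\in I'$, $j\in I''$, is admissible whenever $I'\cap I''$ is empty or a final segment of $\{1,\dots,k+l\}$. Two final segments give the superalgebras $\sA_{p|t,p'|t',r|s}$ of \cite{Wa26}. For disjoint sets the mixed relations are homogeneous and involve only $c'$ and signs, as in the braided tensor products of \cite{LZZ11,Zh20}.

\section{The subsuperalgebras $\cL$ and $\cR$}

\subsection{When the polarization operators supercommute}
The next proposition is Main Theorem 1(1).

\begin{proposition}\label{p:comm}
For a Hecke pair, $\cL$ and $\cR$ supercommute. Conversely, if they supercommute and $\K$ is algebraically closed, then $(uc,u^{-1}c')$ is a Hecke pair for some $u\in\K^\times$.
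\end{proposition}

\begin{proof}
Put $F=X\otimes Y$, with $X,Y$ homogeneous. By \eqref{e:wick},
\[
L_XR_Y=\langle F\rangle+\langle(1\otimes c')F(c\otimes1)\rangle,\qquad
(-1)^{[X][Y]}R_YL_X=\langle F\rangle+\langle(c\otimes1)F(1\otimes c')\rangle .
\]
For a Hecke pair these agree by \eqref{e:bal}.

For the converse, first let $\dim V>1$ and $\dim W>1$. By rigidity there is an $X$ with $Z:=Xc-cX\ne0$. The element $[L_X,R_1]=\langle Z\otimes c'\rangle$ kills $\sB_2$, so $(1+\sigma)(Z\otimes c')(1+\sigma)=0$. Cancelling $c'$ gives
\begin{equation}\label{e:quad}
Z\otimes1+(cZ+Zc)\otimes c'+cZc\otimes c'^2=0 .
\end{equation}
Thus $1,c',c'^2$ are linearly dependent. By symmetry so are $1,c,c^2$. As $c$ is invertible and not scalar, we may rescale so that $c^2=zc+1$ for some $z\in\K$. Then $cZ+Zc=zZ$ and $cZc=-Z$. Now \eqref{e:quad} gives $c'^2=zc'+1$, and we choose $q$ with $q-q^{-1}=z$.

By symmetry it remains to treat $\dim W=1$. Rescale so that $c'=1$. By \eqref{e:wick} and rigidity, $\cL$ contains $\langle F\rangle$ for every $F\in\End(E^{\otimes2})$. So $\cL$ induces all endomorphisms of $\sB_2$. The even element $R_1$ commutes with them and acts on $\sB_2$ by $1+\sigma$. Hence $\sigma$ acts on $\sB_2$ by a nonzero scalar $q^2$; if $\sB_2=0$, take $q=1$. Thus $(c+1)(c-q^2)=0$, and $(q^{-1}c,qc')$ is a Hecke pair.
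\end{proof}

\subsection{Normally ordered elements of $\cL$}
From now on $(c,c')$ is a Hecke pair. For $Z\in\End(V^{\otimes d})$ put $\ell_d(Z)=\langle Z\otimes1\rangle$. Let $\cL_d\subseteq\sP_d\sD_d$ be the image of $\ell_d$, and define $\cR_d$ similarly. Equations \eqref{e:wick} and \eqref{e:bal} give
\begin{equation}\label{e:rec}
L_X\,\ell_d(Z)=\ell_{d+1}\bigl(X^{[d+1]}Z\bigr)+\ell_d\bigl((X^{[1]}+\dots+X^{[d]})Z\bigr).
\end{equation}
By Lemma \ref{l:braid}(1) and induction on $d$, it follows that
\begin{equation}\label{e:sum}
\cL=\sum_{d\geq0}\cL_d .
\end{equation}
By Lemma \ref{l:fock}(2) and \eqref{e:bal}, the action of $\ell_d(Z)$ in degree $d$ is induced by
\begin{equation}\label{e:norm}
\sum_{\tau\in S_d}T_\tau^*ZT_\tau\otimes1 .
\end{equation}

Let $e=\infty$. By \eqref{e:schur}, $\ell_d(Z)$ acts on $V_\lambda\otimes W_\lambda$, $\lambda\vdash d$, by $\omega_\lambda\tr_\lambda Z\otimes1$. So the restrictions of $\cL_d$ and $\cR_d$ to $\sP_d$ are
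\begin{equation}\label{e:hat}
\widehat\cL_d=\bigoplus_{\lambda\in\Lambda,\ |\lambda|=d}\End(V_\lambda)\otimes1,\qquad
\widehat\cR_d=\bigoplus_{\lambda\in\Lambda,\ |\lambda|=d}1\otimes\End(W_\lambda).
\end{equation}

\section{The double centralizer property and the fundamental theorems}

In this section and the next, $e=\infty$.

\subsection{The double centralizer property}
Together with Proposition \ref{p:pbw}, the following theorem is Main Theorem 1(2).

\begin{theorem}\label{t:dcp}
We have $\PD^\cR=\cL$ and $\PD^\cL=\cR$.
\end{theorem}

\begin{proof}
By \eqref{e:hat}, $\widehat\cL_d$ and $\widehat\cR_d$ are mutual supercentralizers in $\End\sP_d$. Since $\cL$ preserves degrees and supercommutes with $\cR$, it acts on $\sP_d$ by elements of $\widehat\cL_d$. The space $\cL_d$ kills $\sP_{<d}$ and restricts bijectively to $\widehat\cL_d$. By triangularity, restriction to $\sP_{\le N}$ is a bijection
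\begin{equation}\label{e:dense}
\cL_{\le N}:=\bigoplus_{d\le N}\cL_d\ \xrightarrow{\ \sim\ }\ \bigoplus_{d\le N}\widehat\cL_d ,
\end{equation}
and the same holds for $\cR$.

Let $D\in\PD^\cR$ have order at most $N$. On any finite dimensional subspace of $\sP$, each element of $\prod_d\widehat\cR_d$ agrees with an element of $\cR$. So $D$ supercommutes with $\prod_d\widehat\cR_d$. Hence $D$ preserves every $\sP_d$ and acts on it by an element of $\widehat\cL_d$. By \eqref{e:dense}, some $D'\in\cL_{\le N}$ agrees with $D$ on $\sP_{\le N}$, and $D=D'$ by \eqref{e:order}.
\end{proof}

\begin{remark}\label{r:wang}
Let $\mathscr L\supseteq\cL$ and $\mathscr R\supseteq\cR$ be supercommuting subsuperalgebras of $\End\sP$. Then
\[
\cL\subseteq\mathscr L\cap\PD\subseteq\PD^{\mathscr R}\subseteq\PD^{\mathscr R\cap\PD}\subseteq\PD^{\cR},
\]
so all five superalgebras coincide. By \cite[Lemmas 4.2 and 4.8]{Wa26}, this applies to the images of the two quantum supergroups, and $\PD^{\mathscr R}$ is then the superalgebra of $\mathbf U_q(\mathfrak{gl}_{r|s})$-invariants. This recovers \cite[Main Theorem 1]{Wa26}. It also shows that our Main Theorem 2 gives a presentation of the invariants considered in \cite[Main Theorem 2]{Wa26}.
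\end{remark}

\subsection{Generators and relations}
Let $M=V'\otimes V''$ be admissible. Write the generators of the free algebra $T(M)$ as $\x_X$, $X\in M$. By Lemma \ref{l:braid}(1), we can define linear maps $\mathsf C_d\colon M_d\to T(M)$ by $\mathsf C_0(1)=1$ and
\begin{equation}\label{e:capelli}
\mathsf C_{d+1}\bigl(X^{[d+1]}Z\bigr)=\x_X\,\mathsf C_d(Z)-\mathsf C_d\bigl((X^{[1]}+\dots+X^{[d]})Z\bigr).
\end{equation}
For example, $\mathsf C_2(cXcY)=\x_X\x_Y-\x_{XY}$. The degree $d$ part of $\mathsf C_d(Z)$ is $\Theta_d^{-1}(Z)$, where $\Theta_d$ is the bijection
\[
\Theta_d(\x_{X_d}\cdots\x_{X_1})=X_d^{[d]}\cdots X_1^{[1]} .
\]
So every element of $T(M)$ is uniquely a sum $\sum_d\mathsf C_d(Z_d)$. Let $\pi\colon T(M)\to\PD$ send $\x_X$ to $L_X$. By \eqref{e:rec}, $\pi\mathsf C_d=\ell_d$.

The spaces $V'^{\otimes d}$ and $V''^{\otimes d}$ are stable under $H_d$. Let $V'_\lambda\subseteq V_\lambda$ and $V''_\lambda\subseteq V_\lambda^*$ be their multiplicity spaces. Then
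\begin{equation}\label{e:Md}
M_d=\bigoplus_{\lambda,\mu\vdash d}(V'_\lambda\otimes V''_\mu)\otimes\Hom(S^\mu,S^\lambda).
\end{equation}
We now prove Main Theorem 2, with $\rho$, $m$ and $p$ as in its statement.

\begin{theorem}\label{t:sft}
The image of $\pi$ is $\sA_M^\cR$. Its kernel is generated by the elements $\mathsf C_2(cZ-Zc)$, $Z\in M_2$, and by the space $\mathsf C_m(pM_mp)\cong V'_\rho\otimes V''_\rho$. This space meets the ideal generated by the first family only in $0$.
\end{theorem}

\begin{proof}
\emph{The image.} Since $McM\subseteq M_2$, the linear map in \eqref{e:cross} lies in $M\otimes\End W$ whenever $\xi\in V''\otimes W^*$ and $x\in V'\otimes W$. So $\sA_M$ is spanned by normally ordered products of its generators. By Theorem \ref{t:dcp} and \eqref{e:sum},
\[
\sA_M^\cR=\bigoplus_d\Bigl(\cL_d\cap\bigl\langle M_d\otimes\End(W^{\otimes d})\bigr\rangle\Bigr).
\]
By \eqref{e:Md}, an element of the $d$th summand acts on $\sP_d$ by an element of
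\[
\widehat\cL_d\cap\bigoplus_{\lambda,\mu}(V'_\lambda\otimes V''_\mu)\otimes\Hom(W_\mu,W_\lambda)
=\bigoplus_{\lambda\in\Lambda,\ |\lambda|=d}(V'_\lambda\otimes V''_\lambda)\otimes1 .
\]
This is the restriction of $\ell_d(M_d)$ to $\sP_d$. By Proposition \ref{p:pbw} the summand equals $\ell_d(M_d)$. Hence $\sA_M^\cR=\im\pi$.

\emph{The kernel.} By Lemma \ref{l:birank}, $W_\lambda=0$ if and only if $\lambda\supseteq\rho$. So $\ell_d(Z)=0$ if and only if $\tr_\lambda Z=0$ for all $\lambda\not\supseteq\rho$. By \eqref{e:Md}, the common kernel of all the $\tr_\lambda$ on $M_d$ is $[H_d,M_d]=\sum_i[T_i,M_d]$. For $d\geq m$, the branching rule says that $pS^\lambda\ne0$ if and only if $\lambda\supseteq\rho$. So the partial traces map $pM_dp$ onto $\bigoplus_{\lambda\supseteq\rho}V'_\lambda\otimes V''_\lambda$. Therefore
\begin{equation}\label{e:ker}
M_d\cap\ker\ell_d=\sum_{i=1}^{d-1}[T_i,M_d]+pM_dp,
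\end{equation}
where the last term is omitted for $d<m$. In particular, the ideal $I$ generated by the stated elements lies in $\ker\pi$.

Let $I_d\subseteq M_d$ be the image under $\Theta_d$ of the degree $d$ parts of the elements of $I$ of degree at most $d$. Let $u,f,v\in T(M)$ be homogeneous of degrees $d-i-1$, $2$ and $i-1$. Lemma \ref{l:braid}(2),(3) gives
\[
\bigl[T_i,\Theta_d(ufv)\bigr]=\Theta_d\bigl(u\cdot\Theta_2^{-1}[c,\Theta_2f]\cdot v\bigr)\in I_d .
\]
If $u$ and $f$ have degrees $d-m$ and $m$, Lemma \ref{l:braid}(2) gives
\[
p\,\Theta_d(uf)\,p=\Theta_d\bigl(u\cdot\Theta_m^{-1}(p\,\Theta_m(f)\,p)\bigr)\in I_d .
\]
So $I_d$ contains \eqref{e:ker}. Now let $\sum_{j\le d}\mathsf C_j(Z_j)\in\ker\pi$. Then $\ell_d(Z_d)=0$ by Proposition \ref{p:pbw}, so $Z_d\in I_d$. We can therefore lower the degree by subtracting an element of $I$. By induction, $\ker\pi=I$.

For the last assertion, replace $W$ by the standard $\K^{m|0}$. The first family still maps to zero. Now $W_\rho\ne0$, so $\ell_m$ is injective on $pM_mp\cong V'_\rho\otimes V''_\rho$.
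\end{proof}

In particular, if $V$ has birank $(k,l)$, the first family of relations suffices to define $\cL$ if and only if $k\le r$ and $l\le s$.

\section{The double centralizer property in the ring of fractions}

Assume that $\PD$ is left and right Noetherian. It is primitive by Proposition \ref{p:pbw}, so it has a simple Artinian two-sided ring of fractions $Q$. We use Goldie's theorem in the following form \cite[Chapter 2]{MR01}. Suppose a semiprime ring has finite right uniform dimension and satisfies the ascending chain condition on right annihilators. Then it has a semisimple right ring of fractions, and each of its essential right ideals contains a regular element.

\subsection{Growth estimates}
Put $\dv_\lambda=\dim V_\lambda$ and $\dw_\lambda=\dim W_\lambda$. Write $\sum_{\le N}$ for a sum over $\lambda\in\Lambda$ with $|\lambda|\le N$, and set
\[
g(N)=\sum\nolimits_{\le N}\dv_\lambda\dw_\lambda,\qquad
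g_V(N)=\sum\nolimits_{\le N}\dv_\lambda^2,\qquad
g_W(N)=\sum\nolimits_{\le N}\dw_\lambda^2 .
\]
These are the dimensions of $\sP_{\le N}$, $\cL_{\le N}$ and $\cR_{\le N}$.

\begin{lemma}\label{l:growth}
As $N\to\infty$, we have
\[
g(2N)=O(g(N)),\qquad g_V(N+1)-g_V(N)=o(g_V(N)),\qquad g_V(N)g_W(N)=O(g(N)^2).
\]
\end{lemma}

\begin{proof}
Let $V$ and $W$ have biranks $(k,l)$ and $(r,s)$, with parameters $x_i,y_j$ and $x_i',y_j'$. Put $k_0=\min\{k,r\}$ and $l_0=\min\{l,s\}$. For $\lambda\in\Lambda$, the rows after the $k_0$th have length at most $\max\{l,s\}$, and the columns after the $l_0$th have length at most $\max\{k,r\}$. So $\lambda$ has a bounded number of boxes outside its first $k_0$ rows and $l_0$ columns. Hence $\Lambda$ has $O(N^{k_0+l_0-1})$ members of size $N$.

As $\PD$ is a free left $\sP$-module, $\sP$ is right Noetherian. A locally finite $\mathbb N$-graded right Noetherian algebra has subexponential growth \cite{SZ97}. So the Hilbert series of $\sP$ has no pole in the open unit disc. By the Cauchy identity for hook Schur functions \cite{BR87}, this series is
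\[
\frac{\prod(1+x_iy_j'u)\,\prod(1+y_ix_j'u)}{\prod(1-x_ix_j'u)\,\prod(1-y_iy_j'u)} .
\]
Thus $x_ix'_j\le1$ for all $i,j$. If $k_0>0$, the inequalities in Lemma \ref{l:birank} force all $x_i$ and $x_j'$ to equal $1$. If $k_0=0$, the shapes in $\Lambda$ have boundedly many columns, so their tableaux contain boundedly many unprimed letters. The same alternative holds for the $y_j,y_j'$ and the primed letters. Hence, uniformly on $\Lambda$, $\dv_\lambda$ is within constant factors of the number of $(k|l)$-tableaux of shape $\lambda$.

Put $\alpha=\sum_{i\le k_0}(k-i)+\sum_{j\le l_0}(l-j)$, and let $\lambda\in\Lambda$, $|\lambda|\le N$. Row $i\le k_0$ of a tableau has no letter smaller than $i$ and at most $l$ primed letters. So it can be filled in $O(N^{k-i})$ ways. Below row $k$, column $j\le l_0$ has no letter smaller than $j'$. So it can be filled in $O(N^{l-j})$ ways. Therefore $\dv_\lambda=O(N^\alpha)$.

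For a lower bound, fix a small $\varepsilon>0$. Consider the shapes made of rows $\mu_1>\dots>\mu_{k_0}$ and, below them, columns $\nu_1>\dots>\nu_{l_0}$. Require all the differences $\mu_i-\mu_{i+1}$ and $\nu_j-\nu_{j+1}$ to lie in $[\varepsilon N,2\varepsilon N]$, where $\mu_{k_0+1}=\nu_{l_0+1}=0$. For large $N$ these shapes lie in $\Lambda$ and have size at most $N$, and their number is of order $N^{k_0+l_0}$. Fill the rows with unprimed letters and the columns with primed letters. Weyl's dimension formulas for $\mathrm{GL}_k$ and $\mathrm{GL}_l$ show that $\dv_\lambda$ is at least a constant times $N^\alpha$.

The same bounds hold for $\dw_\lambda$, on the same shapes, with $\beta=\sum_{i\le k_0}(r-i)+\sum_{j\le l_0}(s-j)$. Hence
\[
g(N)\asymp N^{k_0+l_0+\alpha+\beta},\qquad g_V(N)\asymp N^{k_0+l_0+2\alpha},\qquad g_W(N)\asymp N^{k_0+l_0+2\beta},
\]
and $g_V(N+1)-g_V(N)=O(N^{k_0+l_0-1+2\alpha})$.
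\end{proof}

\begin{lemma}\label{l:rank}
If $D\in\PD$ and $\dim(D\cdot\sP_{\le N})=o(g(N))$, then $D=0$.
\end{lemma}

\begin{proof}
By the first estimate of Lemma \ref{l:growth}, such elements form a two-sided ideal. Suppose it is nonzero. Since $\PD$ is prime, the ideal is essential, so it contains a regular element $D$. Choose $h$ with $D\in\sP_{\le h}\sD_{\le h}$. The space $\sP_{\le N}\sD_{\le N}D$ has dimension $g(N)^2$, and its elements have order at most $N+h$. By \eqref{e:order} it embeds in $\Hom(D\cdot\sP_{\le N+h},\sP_{\le2N+2h})$. So
\[
\dim(D\cdot\sP_{\le N+h})\geq g(N)^2/g(2N+2h).
\]
The right side is at least a constant times $g(N+h)$, a contradiction.
\end{proof}

\subsection{Descent to $\cL$}
Let $\theta$ be the parity automorphism of $\PD$, extended to $Q$. For homogeneous $R\in\cR$ and $y\in Q$, put $R*y=R\,\theta^{[R]}(y)$. An element $x$ lies in $Q^\cR$ if and only if $R*x=xR$ for all such $R$. In that case $R*(xy)=x(R*y)$ for all $y\in Q$. We apply $R*$ to columns entrywise.

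\begin{proposition}\label{p:descent}
Let $Y\subseteq Q^n$ be a right $Q$-submodule that is stable under all the operators $R*$. Then $Y=(Y\cap\cL^n)Q$.
\end{proposition}

\begin{proof}
Put $Y_0=Y\cap\cL^n$ and $Y_1=Y\cap\PD^n$. Regard their elements as maps $\sP\to\sP^n$, and let $\Gamma^i$ be the sum of the images of the elements of $Y_i$.

For $f\in\sP$ put $R*f=R\cdot\theta^{[R]}(f)$. Then $R*(y\cdot f)=(R*y)\cdot\theta^{[R]}(f)$ for $y\in Y_1$, and this equals $y\cdot(R*f)$ for $y\in Y_0$. So $\Gamma^0$ and $\Gamma^1$ are stable under the operators $R*$. By \eqref{e:dense} for $\cR$, the restrictions of these operators to $\sP_{\le N}$ span $\bigoplus1\otimes\End W_\lambda$. Here the tensor product is the ordinary one, because $\theta^{[R]}$ cancels the Koszul sign on $V_\lambda$. Hence
\[
\Gamma^i=\bigoplus_{\lambda\in\Lambda}\Gamma^i_\lambda\otimes W_\lambda,\qquad\Gamma^0_\lambda\subseteq\Gamma^1_\lambda\subseteq V_\lambda^n .
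\]
Put $\delta_\lambda=\dim(\Gamma^1_\lambda/\Gamma^0_\lambda)$, so that $\delta_\lambda\le n\dv_\lambda$.

Since $Q$ is semisimple, $Y$ and $Y_0Q$ are the kernels of matrices $B$ and $B_0$ over $Q$. Clearing left denominators, we may assume that their entries lie in $\PD$. Then $B$ kills $\Gamma^1$ and $B_0$ kills $\Gamma^0$. Let the entries of $B$ have order at most $h$.

An element $u\in\cL_{\le N}^n$ acts on $\sP$ through maps $u_\lambda\colon V_\lambda\to V_\lambda^n$. Let $U_N$ be the space of those $u$ with $\im u_\lambda\subseteq\Gamma^1_\lambda$ for all $|\lambda|\le N+h$. Counting linear conditions gives
\[
\dim U_N\ \geq\ n\,g_V(N)-\sum\nolimits_{\le N+h}\dv_\lambda\bigl(n\dv_\lambda-\dim\Gamma^1_\lambda\bigr).
\]
If $u\in U_N$, the entries of $Bu$ have order at most $N+h$ and kill $\sP_{\le N+h}$. By \eqref{e:order} they vanish. So $u\in Y_0$, and therefore $\im u_\lambda\subseteq\Gamma^0_\lambda$ for all $\lambda$. As $u$ is determined by the $u_\lambda$ with $|\lambda|\le N$, we get $\dim U_N\le\sum_{\le N}\dv_\lambda\dim\Gamma^0_\lambda$. The two bounds give
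\[
\sum\nolimits_{\le N}\dv_\lambda\delta_\lambda\ \le\ n\bigl(g_V(N+h)-g_V(N)\bigr)=o(g_V(N)).
\]
By the Cauchy--Schwarz inequality and the last estimate of Lemma \ref{l:growth},
\[
\Bigl(\sum\nolimits_{\le N}\dw_\lambda\delta_\lambda\Bigr)^2\le g_W(N)\sum\nolimits_{\le N}\delta_\lambda^2
\le n\,g_W(N)\sum\nolimits_{\le N}\dv_\lambda\delta_\lambda=o\bigl(g(N)^2\bigr).
\]
So the part of $\Gamma^1/\Gamma^0$ of degree at most $N$ has dimension $o(g(N))$.

Now let $y\in Y_1$. It maps $\sP$ into $\Gamma^1$ and raises degrees by a bounded amount. Since $B_0$ kills $\Gamma^0$, we get $\dim(B_0y\cdot\sP_{\le N})=o(g(N))$. Lemma \ref{l:rank} gives $B_0y=0$. Thus $Y_1\subseteq Y_0Q$. Clearing right denominators gives $Y=Y_1Q$, so $Y=Y_0Q$.
\end{proof}

\subsection{Proof of Main Theorem 3}
By \eqref{e:dense}, each $V_\lambda$, $\lambda\in\Lambda$, is a simple $\cL$-module. Their direct sum is faithful, so $\cL$ is semiprime. As a subring of $Q$, it satisfies the ascending chain condition on right annihilators.

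Let $y_1,\dots,y_n\in\cL$, and apply Proposition \ref{p:descent} to $\{(z_i)\in Q^n\mid\sum y_iz_i=0\}$. It shows that if the sum of the $y_i\cL$ is direct, then so is the sum of the $y_iQ$. Hence $\cL$ has finite right uniform dimension, and Goldie's theorem applies. The case $n=1$ shows that a regular element of $\cL$ has zero right annihilator in $Q$, so it is invertible in $Q$. Thus $Q(\cL)\subseteq Q$. The supercentralizer of a homogeneous element is closed under inverses, so $Q(\cL)\subseteq Q^\cR$.

Conversely, let $x\in Q^\cR$, and consider the right ideal $I_x=\{u\in\cL\mid xu\in\cL\}$. Proposition \ref{p:descent}, applied to the graph $\{(z,xz)\mid z\in Q\}$, gives $I_xQ=Q$. If $0\neq y\in\cL$, the same holds for $xy$ in place of $x$, so
\[
0\neq yI_{xy}\subseteq I_x\cap y\cL .
\]
Thus $I_x$ is essential and contains a regular element $u$. Then $x=(xu)u^{-1}\in Q(\cL)$.

This proves $Q^\cR=Q(\cL)$, and $Q^\cL=Q(\cR)$ follows by symmetry. Closure under inverses gives $Q^\cR=Q^{Q(\cR)}$ and $Q^\cL=Q^{Q(\cL)}$. \qed

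\section{The range of parameters for $\PD^{k|l}_{r|s}$}

The case $e=\infty$ of Main Theorem 4 is Theorem \ref{t:dcp}. The two propositions below treat $e<\infty$.

The ordered monomials span $\PD^{k|l}_{r|s}$ over $\mathbb Z[q^{\pm1}]$. They are linearly independent over $\mathbb C(q)$, by Proposition \ref{p:pbw} and the monomial bases of $\sP$ and $\sD$ \cite[Proposition 3.7]{Wa26}. So they form a basis over every $\K$. Consequently, by specialization, \eqref{e:wick}, \eqref{e:bal}, \eqref{e:rec} and \eqref{e:norm} hold for $\PD^{k|l}_{r|s}$ and its module $\sP$ for all $q$, including $e=2$. As before, \eqref{e:sum} holds, and $\cL$ supercommutes with $\cR$.

\begin{proposition}
If $e<\infty$ and $kr+ls>0$, then $(\PD^{k|l}_{r|s})^\cR\ne\cL$.
\end{proposition}

\begin{proof}
We use the familiar behaviour of high powers at roots of unity. Choose an even generator $t_{ia}$. Put $N=2e$ and $\kappa=(-1)^{[i]}q_i=(-1)^{[a]}q_a$. Then $\kappa^N=1$ and $\sum_{j<N}\kappa^{\pm2j}=0$. The element $f=v_i^{\otimes N}\otimes w_a^{\otimes N}=\pm t_{ia}^N$ is nonzero. It is not in $\cL$, because $\cL$ preserves degrees on $\sP$. We show that it commutes with $\cR$.

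Since $\Sigma_Nf=0$, equations \eqref{e:wick} and \eqref{e:bal} give
\[
R_Yf=\bigl\langle\,y\mapsto(1\otimes Y^{[N+1]})(f\otimes y)\,\bigr\rangle .
\]
For $j<N$, the operator $T_j$ acts by $\kappa$ on $v_i^{\otimes N}$. So by \eqref{e:bal} it suffices to compute $Y^{[N+1]}$ on $S\otimes W$, where $S=W^{\otimes N}/\sum_j\im(T_j-\kappa)$. There it is the composite
\[
S\otimes W\xrightarrow{\ T_1\cdots T_N\ }W\otimes S\xrightarrow{\ Y\ }W\otimes S\xrightarrow{\ T_N\cdots T_1\ }S\otimes W .
\]
The first map sends $w_a^N\otimes w_b$ to $w_b\otimes w_a^N$. This is immediate for $b\le a$. For $b>a$, put $\epsilon=(-1)^{[a][b]}$. Then $w_bw_a=\epsilon\kappa^{-1}w_aw_b$ inside $S$, and the additional terms are
\[
z\sum_{j<N}\epsilon^j\kappa^{N-1-j}\,w_a\otimes w_a^{N-1-j}w_bw_a^j
=z\kappa^{N-1}\Bigl(\sum_{j<N}\kappa^{-2j}\Bigr)w_a\otimes w_a^{N-1}w_b=0 .
\]
The mirror image of this computation shows that the last map sends $w_b\otimes w_a^N$ to $w_a^N\otimes w_b$. Hence $R_Yf=fR_Y$.
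\end{proof}

If $kr+ls=0$, we may assume by symmetry that $l=r=0$.

\begin{proposition}
The superalgebras $\cL$ and $\cR$ are mutual supercentralizers in $\PD^{k|0}_{0|s}$ if and only if $e>\max\{k,s\}$.
\end{proposition}

\begin{proof}
All generators are odd and square to zero. Order their indices lexicographically. In a mixed relation $\partial_{ia}t_{jb}=\cdots$, the index of $\partial$ never decreases. So if $f$ is a product of generators $t_{jb}$ with $(j,b)<(i,a)$, then $\partial_{ia}\cdot f=0$ and $\partial_{ia}\cdot(t_{ia}f)=\pm f$. By repeatedly removing the largest generator, we can send any nonzero element of $\sP$ to a nonzero scalar. Hence the pairing of $\sD_d$ with $\sP_d$ is perfect for every $q$. So $\PD^{k|0}_{0|s}=\End\sP$, and \eqref{e:order} holds.

Suppose $e\le s$. The projection onto $\sP_e$ commutes with $\cR$. Assume that it equals $\sum_d\ell_d(Z_d)$. Then the terms with $d<e$ add up to zero by \eqref{e:order}, so $\ell_e(Z_e)$ is the identity on $\sP_e$. However, the diagonal entry of $\sum T_\tau^*Z_eT_\tau$ at $v_1^{\otimes e}$ is a multiple of $\prod_{j\le e}(1+q^2+\dots+q^{2(j-1)})=0$. By \eqref{e:norm}, $\ell_e(Z_e)$ does not fix the nonzero vector $t_{11}\cdots t_{1e}$. So the projection is not in $\cL$. The case $e\le k$ is symmetric.

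Suppose $e>\max\{k,s\}$. If $e=2$, then $k=s=1$, and $\cL=\cR$ is the diagonal subalgebra of $\End(\K^{1|1})$, which is its own supercentralizer. So let $e>2$, in which case $\sP_d=V^{\otimes d}\otimes_{H_d}W^{\otimes d}$. By the proof of Theorem \ref{t:dcp}, it suffices to show that the restrictions $\widehat\cL_d$ and $\widehat\cR_d$ of $\cL_d$ and $\cR_d$ to $\sP_d$ are mutual centralizers.

A weight space of $V^{\otimes d}$ of weight $\mu$ contributes to $\sP_d$ only if all $\mu_i\le s$. Since $s<e$, it is then the projective module $H_d\,p_\mu$, where $p_\mu$ is the symmetrizing idempotent of the Young subalgebra. Thus $\sP_d=\bigoplus_\mu p_\mu W^{\otimes d}$. Every endomorphism of a projective $H_d$-module has the form $\sum T_\tau^*ZT_\tau$ \cite[\S7.1]{GP00}. So $\widehat\cL_d$ is the image of $\End_{H_d}(V^{\otimes d})$, and it consists of all matrices with entries in $p_\mu H_d\,p_\nu$. In the same way, $\widehat\cR_d$ is the image of $\End_{H_d}(W^{\otimes d})$.

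The braiding $-c'$ is the standard symmetry of $\K^{s|0}$ with parameter $q^{-1}$. By quantum Schur--Weyl duality, which holds for all $\K$ and $q$ \cite{DPS98}, every operator commuting with $\End_{H_d}(W^{\otimes d})$ comes from $H_d$. Hence the centralizer of $\widehat\cR_d$ on $\bigoplus_\mu p_\mu W^{\otimes d}$ is $\widehat\cL_d$. The other equality follows by exchanging $V$ and $W$.
\end{proof}

\begin{thebibliography}{GSZ24}
\bibitem[BB09]{BB09} Y. Bazlov and A. Berenstein, \emph{Braided doubles and rational Cherednik algebras}, Adv. Math. 220 (2009); arXiv:0706.0243.
\bibitem[BR87]{BR87} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).
\bibitem[Da00]{Da00} A. A. Davydov, \emph{Totally positive sequences and $R$-matrix quadratic algebras}, J. Math. Sci. 100 (2000).
\bibitem[DPS98]{DPS98} J. Du, B. Parshall and L. Scott, \emph{Quantum Weyl reciprocity and tilting modules}, Comm. Math. Phys. 195 (1998).
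\bibitem[GP00]{GP00} M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.
\bibitem[Gu90]{Gu90} D. Gurevich, \emph{Algebraic aspects of the quantum Yang--Baxter equation}, Algebra i Analiz 2 (1990).
\bibitem[GS23]{GS23} D. Gurevich and P. Saponov, \emph{Quantum doubles of Fock type and bosonization}, arXiv:2212.12699.
\bibitem[GSZ24]{GSZ24} D. Gurevich, P. Saponov and M. Zaitsev, \emph{Wick theorem and matrix Capelli identity for quantum differential operators on Reflection Equation Algebras}, arXiv:2412.13373.
\bibitem[Ha99]{Ha99} Ph\`ung H\^o Hai, \emph{Poincar\'e series of quantum spaces associated to Hecke operators}, Acta Math. Vietnam. 24 (1999); arXiv:q-alg/9711020.
\bibitem[Ha02]{Ha02} Ph\`ung H\^o Hai, \emph{Realizations of quantum hom-spaces, invariant theory and quantum determinantal ideals}, J. Algebra 248 (2002); arXiv:math/0005090.
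\bibitem[Ho89]{Ho89} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989).
\bibitem[LZZ11]{LZZ11} G. I. Lehrer, H. Zhang and R. B. Zhang, \emph{A quantum analogue of the first fundamental theorem of classical invariant theory}, Comm. Math. Phys. 301 (2011); arXiv:0908.1425.
\bibitem[LSS24]{LSS24} G. Letzter, S. Sahi and H. Salmasian, \emph{Quantized Weyl algebras, the double centralizer property, and a new First Fundamental Theorem for $U_q(\mathfrak{gl}_n)$}, J. Phys. A 57 (2024); arXiv:2206.09101.
\bibitem[LLZ26]{LLZ26} Z. Li, M. Liu and J. Zhang, \emph{Super $q$-immanants and the center of the reflection equation algebra}, arXiv:2611.40758.
\bibitem[Ma93]{Ma93} S. Majid, \emph{Free braided differential calculus, braided binomial theorem, and the braided exponential map}, J. Math. Phys. 34 (1993).
\bibitem[MR01]{MR01} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.
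\bibitem[SZ97]{SZ97} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[Wa26]{Wa26} Q. Wang, \emph{A double centralizer theorem in quantized Weyl superalgebras and a first fundamental theorem for quantum general linear supergroups}, arXiv:2611.40651.
\bibitem[Za24]{Za24} M. Zaitsev, \emph{Universal matrix Capelli identity}, arXiv:2411.13178.
\bibitem[Zh20]{Zh20} Y. Zhang, \emph{The first and second fundamental theorems of invariant theory for the quantum general linear supergroup}, J. Pure Appl. Algebra 224 (2020); arXiv:1703.01848.
\end{thebibliography}

\end{document}
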